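\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ep}{\epsilon}

\begin{document}

\title[Cutoff for tensor powers]{Cutoff for tensor powers of primitive permutation representations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Tensor product, Markov chain, cutoff, primitive group, fixed point ratio}

\begin{abstract}
Let $H$ be a maximal subgroup of a finite group $G$ acting faithfully on $G/H$. We determine asymptotically how many tensor factors of this permutation representation are needed before its normalized decomposition is close to Plancherel measure. The answer is the value of $r$ at which the $2r$th powers of the fixed point ratios of the nonidentity elements sum to one. For every sequence of primitive groups along which this value tends to infinity, the total variation distance has a cutoff there. The lower bound combines reverse hypercontractivity for Riesz products with the structure theory of primitive groups.
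\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Burnside and Brauer, every irreducible character of a finite group occurs in some power of any faithful character. Fulman \cite{F1} asked a finer question: at which power do the multiplicities become roughly proportional to those of the regular representation? This paper answers the question asymptotically for all primitive permutation characters.

Let $G$ be a group of permutations of a finite set $\Omega$, and let $\phi(g)$ be the proportion of points fixed by $g$. For $\rho\in Irr(G)$ put
\[ J^r(\rho)=\dim(\rho)\langle\chi^\rho,\phi^r\rangle,\qquad \pi(\rho)=\frac{\dim(\rho)^2}{|G|}. \]
So $J^r(\rho)$ is the share of the $r$th tensor power of $\mathbb C\Omega$ taken up by copies of $\rho$, and $\pi$ is Plancherel measure. Write
\[ tv(r)=tv_G(r)=\frac12\sum_\rho|J^r(\rho)-\pi(\rho)|. \]
For transitive $G$, the paper \cite{F1} realizes $J^r$ as the law of a reversible Markov chain with eigenvalues $\phi(g)$. It deduces that $2tv(r)\le|G|^{1/2}\beta^r$, where $\beta=\max_{g\ne1}\phi(g)$, and shows by card shuffling that this bound can be far from the truth.

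If $G$ is primitive and not regular, define $\tau=\tau(G)>0$ by
\[ \sum_{g\ne1}\phi(g)^{2\tau}=1. \]
Our main result is the following.

\begin{theorem}\label{main}
For every $\ep>0$ there is $\tau_0$ such that every finite primitive permutation group with $\tau\ge\tau_0$ satisfies
\[ tv(r)\ge1-\ep\ \text{ for } r\le(1-\ep)\tau,\qquad tv(r)\le\ep\ \text{ for } r\ge(1+\ep)\tau. \]
\end{theorem}

When $\tau$ is bounded, so is the mixing time. Hence \emph{every} sequence of primitive groups whose mixing times diverge has a cutoff, and its total variation and $\ell^2$ mixing times are asymptotically equal.

Recall that a base is a set of points whose pointwise stabilizer is trivial. Sums of powers of fixed point ratios are the standard way to show that random points form a base \cite{LS0}. Theorem \ref{main} shows that for primitive groups this method loses at most a factor of two.

\begin{cor}\label{base}
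Fix $\ep>0$, and take a sequence of primitive groups with $\tau\to\infty$. The chance that $r$ independent uniform points form a base tends to $0$ if $r\le(1-\ep)\tau$, and to $1$ if $r\ge(2+\ep)\tau$. Neither constant can be improved.
\end{cor}

The closest earlier results are Fulman's cutoffs for $S_n$ on points and $GL(n,q)$ on vectors \cite{F2}, and the theorem of Larsen and Tiep \cite{LT} giving the order of the mixing time for simple groups of Lie type. Other tensor product chains are analyzed in \cite{BDLT}. For the dual problem of random walk on the group itself, see \cite{OTT}, \cite{T} for symmetric groups and \cite{BHS} for abelian groups.

The upper bound in Theorem \ref{main} is routine. The lower bound is difficult because $\tau$ cannot usually be computed, and need not be detected by any one conjugacy class. Even for solvable groups it involves weight enumerators of cyclic codes (Example 3 in Section \ref{examples}). Our proof has two main steps. Section \ref{general} gives a lower bound for groups containing a ``code'' of commuting elements, by comparison with a Riesz product on a quotient of a torus. Sections \ref{wreath} and \ref{large} find a code in $G$ which retains enough of the sum defining $\tau$. The exception is when a single small class already determines $\tau$, and then a second moment argument applies. Sections \ref{symmetric}--\ref{primitive} supply the estimates on fixed point ratios.

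We end with three remarks. First, the proof uses the classification of finite simple groups, through results stated in Sections \ref{symmetric} and \ref{primitive}. Second, it does not determine the width of the cutoff window. Third, the theorem fails for transitive groups. Let $AGL(1,2^m)$ act on the cosets of a subgroup of index two in its translation group. Then $\tau\sim m/2$, but $J^r\ge(1-\beta^r)\pi$ with $\beta<1/2$, so $tv(r)\le2^{-r}$.

Throughout, $c$ denotes a positive absolute constant which may change from line to line. Asymptotic statements refer to sequences of groups, and we pass to subsequences freely.

\section{General groups}\label{general}

Call $\ell(g)=-\log\phi(g)\in[0,\infty]$ the \emph{length} of a permutation $g$. For a set $X$ of permutations put $Z_X(t)=\sum_{g\in X}\phi(g)^t$. We regard group algebras as $C^*$-algebras. Let $\phi_r$ be the linear extension of $\phi^r$, and let $\delta(a)$ be the coefficient of the identity in $a$. Both are tracial states.

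\begin{lemma}\label{basic}
Let $G\le\Sym(\Omega)$.
\begin{enumerate}
\item $4tv(r)^2\le Z_G(2r)-1$, and $tv(r)$ is nonincreasing.
\item $tv(r)=\max\{\phi_r(a)-\delta(a):a\in\mathbb CG,\ 0\le a\le1\}$. In particular $tv_H(r)\le tv_G(r)$ for $H\le G$.
\item If $t$ is a positive integer and $X$ is a coset of $G$ in $\Sym(\Omega)$, then $Z_X(t)\le Z_G(t)$. Also $|G|\le|\Omega|^tZ_G(t)$.
\item If $G$ is transitive with point stabilizer $H$, then $Z_G(t)=Z_H(t-1)$ for $t>1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part 1 follows from Cauchy-Schwarz, orthogonality of characters, and the stationarity of $\pi$ under tensoring, as in \cite{F2}. For part 2, note that $\phi_r(a)-\delta(a)=\sum_\rho(J^r(\rho)-\pi(\rho))\chi^\rho(a)/\dim(\rho)$. The last ratio lies in $[0,1]$, and a central idempotent attains the maximum. For part 3, $Z_X(t)$ is the expected number of elements of $X$ fixing a random $t$-tuple. That number is either zero or the order of the stabilizer in $G$, and this order is at least $|G|/|\Omega|^t$. Part 4 follows from $\phi(g)=|g^G\cap H|/|g^G|$.
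\end{proof}

The next result is our main tool for lower bounds. Reverse hypercontractivity is due to Borell \cite{Bo}, and its use for converses in hypothesis testing to Liu, van Handel and Verd\'u \cite{LHV}. A related inequality for linear codes is in \cite{Sa}.

\begin{prop}\label{riesz}
For $0<\ep<1$ there is $\eta>0$ with the following property. Let $G\le\Sym(\Omega_1\times\cdots\times\Omega_m)$. For each $i$ let $K_i\le G\cap\Sym(\Omega_i)$, and let $h_i\in\Sym(\Omega_i)$ normalize $K_i$. Let $b_i$ be a linear combination of elements of $h_iK_i$ with $\|b_i\|\le1$ and $\delta(b_i)=0$. Put
\[ Y=\sum_I\prod_{i\in I}\big(\eta|\phi_r(b_i)|\big)^{2+\ep}, \]
where the sum is over all $I\subseteq\{1,\dots,m\}$ with $\prod_{i\in I}h_i\in G$. Then $tv(r)\ge1-2Y^{-1/2}$.
\end{prop}

\begin{proof}
Multiplying by phases, assume that $x_i=\phi_r(b_i)\in[0,1]$. On the torus $\mathbb T^m$ with Haar probability measure $dz$, let $\mu_x=\prod_i(1+x_i\re z_i)\,dz$. Write $\|F\|_{y,\mu}=(\int F^yd\mu)^{1/y}$. Put $\sigma=1/(1+\ep)$ and $\theta=\sqrt{1-\sigma}/4$. We claim that every positive continuous $F$ satisfies
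\begin{equation}\label{reverse}
\|\mu_{\theta^2x}*F\|_{-1,\mu_x}\ \ge\ \|\mu_{\theta x}*F\|_{\sigma,\mu_{\theta x}}.
\end{equation}
First let $m=1$ and $\int F\,dz=1$. Then $\mu_y*F=1+y\re(wz)$ for some $|w|\le1$. We have $(1+y)^{-1}\le1-y+2y^2$ and $(1+y)^\sigma\le1+\sigma y-\sigma(1-\sigma)y^2/8$ for $|y|\le1/2$. Hence
\begin{align*}
\int(\mu_{\theta^2x}*F)^{-1}d\mu_x&\le1-\tfrac12\theta^2x^2\re w+\theta^4x^2|w|^2,\\
\int(\mu_{\theta x}*F)^\sigma d\mu_{\theta x}&\le1+\sigma\big(\tfrac12\theta^2x^2\re w-\theta^4x^2|w|^2\big).
\end{align*}
Now $\log(1+y)\le y$ gives (\ref{reverse}). For general $m$, apply this case in the first variable, interchange the two norms by Minkowski's inequality (as $-1<\sigma$), and use induction. By approximation, $F$ may also be a probability measure.

Let $\Lambda=\{n\in\mathbb Z^m:\prod h_i^{n_i}\in G\}$, and take for $F$ the Haar measure of the annihilator of $\Lambda$. The Fourier series of $F_y=\mu_y*F$ is the part of that of $\mu_y$ indexed by $\Lambda$. Therefore $\int F_y^\sigma d\mu_y=\int F_y^{1+\sigma}dz$. The exponents $1+\sigma$ and $2+\ep$ are conjugate, so (\ref{reverse}) and the Hausdorff-Young inequality give
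\[ \|F_{\theta^2x}\|_{-1,\mu_x}\ge\|F_{\theta x}\|_{1+\sigma,dz}^{2+\ep}\ge\sum_{n\in\Lambda\cap\{0,1\}^m}\prod_i(\theta x_i/2)^{(2+\ep)n_i}=Y, \]
where $\eta=\theta/2$. Let $A=\{F_{\theta^2x}\ge\sqrt Y\}$. By Markov's inequality, $A$ has Haar measure at most $Y^{-1/2}$, and $\mu_x(A)\ge1-Y^{-1/2}$.

Finally set
\[ a=\int_A\prod_i\Big(1+\frac{\overline{z_i}\,b_i+z_ib_i^*}2\Big)dz. \]
The factors are positive and commute, so $0\le a\le1$. The Fourier series of the indicator of $A$ is supported on $\Lambda$, so $a\in\mathbb CG$. Both states are multiplicative across the factors. Thus $\phi_r(a)=\mu_x(A)$, and $\delta(a)$ is the Haar measure of $A$. Apply part 2 of Lemma \ref{basic}.
\end{proof}

\section{Symmetric groups}\label{symmetric}

The \emph{support} $s(h)$ of $h\in S_d$ is the number of points it moves. Let $|h|\ge s(h)/2$ be $d$ minus the number of cycles. At most $d^s$ elements have support $s$. Each has a centralizer of order at most $(d-s)!s^{s/2}$, and so lies in a class of size at least $(d/e^2)^{s/2}$.

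\begin{lemma}\label{few}
A primitive subgroup of $S_d$ not containing $A_d$ has at most $e^{O(s)}$ elements of support at most $s$, with an absolute implied constant.
\end{lemma}

\begin{proof}
The group has order at most $4^d$ \cite{PS}, so assume $s<d/3$. By \cite{LSa}, a primitive group with a nonidentity element moving fewer than a third of the points is contained in some $S_m\wr S_v$, acting on $v$-tuples of $k$-subsets with $k\le m/2$. Here $(k,v)\ne(1,1)$, so $d/m\ge cv\log m$. Elements outside $S_m^v$ move at least half of the points.

An element $h\in S_m$ of support $y$ has at least $y/3$ disjoint pairs $\{i,h(i)\}$. A random $k$-subset splits one of these with probability at least $y/(3m)$, as one sees by considering its first element. So the elements being counted have coordinates of support at most $3ms/d$. There are at most $m^{6vms/d}=e^{O(s)}$ of them.
\end{proof}

\begin{lemma}\label{sets}
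Let $d\to\infty$. Let $S_d$ act on $k$-subsets, where $x=k/d\le1/2$, or on partitions into $b\ge2$ blocks of size $a\ge2$. Put $\lambda=-\frac12\log(x^2+(1-x)^2)$ or $\lambda=\frac12\log b$ respectively. Then $\ell(h)\ge c\lambda s(h)$. For subsets, and for partitions with $b=d^{o(1)}$, one has
\begin{enumerate}
\item $\ell(h)\ge(1-o(1))\lambda s(h)$, uniformly in $h$;
\item $\ell(h)=\lambda s(h)+O(\lambda d^{-1/2})$ for involutions of bounded support.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $s=s(h)$ and begin with subsets, where $\lambda\asymp k/d$. A fixed subset avoids the moved points or contains a moved pair $\{i,h(i)\}$. So $\phi(h)\le e^{-ks/d}+sk^2/d^2$, which proves part 1 for bounded $k$.

If $k\to\infty$, include each point independently with probability $x$. The resulting set is fixed with probability at most $e^{-\lambda s}$. Conditioning on its size gives $\phi(h)\le e^{-\lambda s}M_{d-s}/M_d$, where $M_n$ is the largest atom of the binomial $(n,x)$ law. Comparing adjacent atoms shows that $(n+1)M_n$ is nondecreasing. Hence $M_{d-s}/M_d\le e^{2s/d}$ for $s\le d/2$. For larger $s$ use $M_d\ge c/\sqrt k$. This proves part 1.

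View a random partition as a balanced coloring $f$ with $b$ colors. If it is fixed, then $fh=\omega f$ for some $\omega\in S_b$ of support at most $s/a$. Fix $\omega$, and expose the colors of the moved points cycle by cycle. At least $s/2$ of them are forced, and the $i$th exposed point takes a given color with probability at most $a/(d-i+1)$. Thus $fh=\omega f$ has probability at most $(O(1)/b)^{s/2}$, and at most $((1+o(1))/b)^{s/2}$ if $s\le\sqrt d$.

Suppose that $b=d^{o(1)}$. If $s\le\sqrt d$ then $\omega=1$ and part 1 follows. If $s>\sqrt d$, comparison with independent colors gives $\phi(h)\le b!(d+1)^bb^{-s/2}$, which again suffices.

It remains to prove the weaker bound when $b\to\infty$. For $a\ge3$, sum over the at most $2b^{s/3}$ choices of $\omega$. For $a=2$, an invariant matching pairs moved points with moved points. Each orbit of its edges is a $2$-cycle of $h$ or covers at least four points. There are therefore at most $2^ss^{s/4}$ invariant matchings of the moved points, and $\phi(h)\le O(1)^sd^{-s/4}$.

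For part 2, fix the subset or partition and choose the moved points at random. If they are sampled with replacement, no transposed pair is split with probability $e^{-\lambda s}$. Conditioning on distinctness changes this by $O(x/d)$ for subsets and by $O(1/d)$ for partitions.
\end{proof}

\section{Classical groups}\label{classical}

Let $V=\mathbb F_q^n$ with $n\to\infty$. Let $\Gamma$ be $GL(V)$, or the isometry group of a nondegenerate alternating, hermitian or quadratic form. Put $D=q^{2n}$ in the first case and $D=q^n$ otherwise, and let $N=\Gamma'$. The support of $h\in\Gamma$ is $s(h)=\mathrm{rank}(h-1)$. We also allow the projective versions of these groups. Then $s(h)$ is the codimension of the largest eigenspace over $\overline{\mathbb F}_q$, and when this is less than $n/2$ we use the representative with $\mathrm{rank}(h-1)=s(h)$.

The next lemma also covers $\Gamma=M\wr S_d$, where $D=d\to\infty$, $|M|=d^{o(1)}$ and $N=A_d$. There the support counts coordinates which are moved or have a nonidentity entry. We call all of these groups $\Gamma$ \emph{standard}.

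\begin{lemma}\label{count}
A standard group has at most $D^{(1+o(1))s}$ elements of support $s$. If $X$ is an $N$-conjugacy class of bounded support $s$, then
\begin{enumerate}
\item $|X|=D^{s+o(1)}$, so there are at most $D^{o(1)}$ such classes;
\item for fixed $m$, the equation $x_1^{-1}x_2\cdots x_{2m-1}^{-1}x_{2m}=1$ has at most $D^{ms+o(1)}$ solutions in $X$;
\item independent uniform $x,y\in X$ satisfy $s(x^{-1}y)\le2s-i$ with probability at most $D^{-i/2+o(1)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $M\wr S_d$ the first count and part 1 are clear. In part 2 each coordinate which is used must be used twice. In part 3, $x$ and $y$ must share at least $i/2$ coordinates.

In the classical case, $h$ is determined by the subspaces $[V,h]$ and $[V^*,h]$ and an $s\times s$ matrix. When there is a form, the two subspaces determine each other. This gives $O(D^s)$ elements; for $s\ge n/2$ one can use $|\Gamma|=D^{n/2+O(1)}$. By Witt's lemma the $N$-orbit of the pair of subspaces has size $D^sq^{-O(1)}$ when $s$ is bounded, proving part 1.

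If a solution in part 2 generates $A$, then Scott's inequality \cite{Sc} states that $\dim[V,A]+\dim[V^*,A]\le2ms$. There are at most $D^{ms+o(1)}$ choices for these subspaces, and then $q^{O(1)}$ for the solution. For part 3, the rank of $x-y$ is at least
\[ 2s-\dim([V,x]\cap[V,y])-\dim([V^*,x]\cap[V^*,y]). \]
For given $x$, the two dimensions sum to at least $i$ for at most $D^{s-i/2+o(1)}$ elements $y$.
\end{proof}

\begin{lemma}\label{spaces}
Let $k=o(n)$. Let the projective group $\Gamma$ act on an orbit of $k$-subspaces; or, in the linear case, on an orbit of pairs of $k$-subspaces of $V$ and $V^*$; or, in the symplectic case with $q$ even, on the polarizing quadratic forms of one type. Let $\lambda$ be $k\log q$, $2k\log q$ or $\log q$ respectively. Then $\ell(h)\ge(1-o(1))\lambda s(h)$ uniformly in $h$. For bounded support one has $\ell(h)\ge\lambda s(h)-O(q^{-n/8})$, with equality up to this error for long root elements.
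\end{lemma}

\begin{proof}
Take the random subspace $U$ to be spanned by a uniform member of an orbit of independent $k$-tuples. By Witt's lemma each vector, given its predecessors, is uniform subject to its prescribed inner products with them, its prescribed norm, and linear independence. There are at least $q^{n-k-2}$ choices. By the usual Gauss sum estimate, the norm is equidistributed on every affine subspace of codimension $o(n)$, with relative error $O(q^{-n/4})$.

Suppose that $s=s(h)\ge\sqrt{kn}$. If $U$ is invariant, its basis matrix $B$ satisfies $hB=BA$ for some $k\times k$ matrix $A$. Triangularizing $A$ shows that this equation has at most $q^{k(n-s)}$ solutions. So $\phi(h)\le q^{-ks+O(k^2)}$, as required.

Now let $s<\sqrt{kn}$. Put $E=\ker(h-1)$, $W=[V,h]$ and $j=\lfloor4ks/n\rfloor$, so that $j=o(\min(k,s))$. A union bound over subspaces of the coefficient space $\mathbb F_q^k$ gives
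\[ \Pr(\dim(U\cap W)>j)\le q^{-(j+1)(n-s-2k-2)}\le q^{-2ks-n/3}. \]
If $U$ is invariant and $\dim(U\cap W)\le j$, then $\dim(U\cap E)\ge k-j$. As long as the vectors already exposed span a space meeting $W$ in dimension at most $j$, the next one lies in $E$ with probability at most $q^{j-s}(1+O(q^{-n/4}))$. (When there is a form, this uses $E^\perp=W$.) So this second possibility has probability at most
\[ q^{jk-(k-j)(s-j)}(1+O(q^{-n/8})). \]
This proves the lower bounds on $\ell$. For bounded $s$ we have $j=0$, and the same exposure gives $\Pr(U\subseteq E)=q^{-ks}(1+O(q^{-n/8}))$. For pairs, apply the argument first in $V$ and then in $V^*$, where the fixed space of $h$ is the annihilator of $W$.

Finally, the polarizing quadratic forms make up an affine space of size $q^n$. Those fixed by $h$ form an empty set or an affine subspace of codimension $\mathrm{rank}(h-1)$, and the set is nonempty for a transvection. The type of a form is a nondegenerate $\mathbb F_2$-valued quadratic function on this space. Thus $\phi(h)\le3q^{-s}$ always, and equidistribution gives the assertions for $s\le\sqrt n$.
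\end{proof}

\section{Primitive groups}\label{primitive}

We use the following facts about a nonabelian finite simple group $S$. In this section the implied constants are absolute.

\begin{enumerate}
\item[(F1)] $S$ has two generators, $\Out(S)$ is solvable, and every element is a commutator \cite{LOST}. If $1\ne g\in S$, every element is a product of $O(\log|S|/\log|g^S|)$ conjugates of $g$ \cite{LS1}.
\item[(F2)] For $x\ge1$, at most $x^{O(1)}$ elements of $S$ lie in classes of size at most $x$. For Lie type this holds because the reciprocals of the class sizes have bounded sum \cite{LS2}. For $A_d$ it follows from Section \ref{symmetric}.
\item[(F3)] If $S$ has Lie type, then $|\chi(g)|\le\chi(1)^{1-c\log|g^S|/\log|S|}$ for all irreducible $\chi$ \cite[Theorem A]{LT}, and $\sum_\chi\chi(1)^{-2}=O(1)$ \cite{LS2}.
\item[(F4)] In a primitive almost simple group of Lie type over $\mathbb F_q$, every $g\ne1$ has $\phi(g)\le q^{-c}$ \cite{LSa}.
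\item[(F5)] A primitive almost simple group on $\Delta$ has order $|\Delta|^{O(1)}$, unless it acts on subsets, partitions, subspaces, pairs of subspaces or forms, as in Lemmas \ref{sets} and \ref{spaces} but with any $k\le n/2$ \cite{Li}.
\item[(F6)] Let $L$ be a primitive irreducible linear group on an $\mathbb F_p$-space $\Delta$. Either $|L|\le|\Delta|^{O(1)}$, or $L$ has a quasisimple normal subgroup $N$, alternating or classical, such that $\Delta$ is a sum of copies of its natural module and $|C_L(N)|\le|\Delta|^{O(1)}$. For $A_d$, natural means the fully deleted permutation module. See \cite[Proposition 5.7]{JP}, or \cite{LS3}, \cite{DHM}.
\item[(F7)] If $S$ is classical, the centralizer of an automorphism induced by a linear map of projective support $s$ has index at least $q^{cns}$. For other automorphisms the index is at least $q^{cn^2}$. These are standard centralizer estimates; see \cite{FG}, \cite[Section 6]{LT}, \cite{LS0}.
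\end{enumerate}

Let $G$ be primitive. By the O'Nan-Scott theorem \cite[Chapter 4]{DM}, we can take $H$ to be $G$ or a point stabilizer so that $\Omega=\Delta^v$ and $H\le L\wr S_v$. Here $H$ is transitive on the $v\ge1$ coordinates, the stabilizer of a coordinate induces $L$ on $\Delta$, and one of the following holds.
\begin{enumerate}
\item[(I)] $L$ is primitive and almost simple with socle $S$, and $S^v\le H$.
\item[(II)] $\Delta$ is the set of cosets of the diagonal in $T^d$, with $T$ nonabelian simple and $d\ge2$, and $L\le\Aut(T)\times S_d$. If $d\ge3$, then $L$ contains $\mathrm{Inn}(T)$ and has primitive image in $S_d$.
\item[(III)] $L$ is a primitive irreducible linear group on an $\mathbb F_p$-space $\Delta$.
\end{enumerate}
Groups with a nonabelian regular minimal normal subgroup fall under (II) with $d=2$. For affine groups, use a system of imprimitivity of the linear group $H$ with as many summands as possible.

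For $h\in L$ put $\nu(h)=\min(\ell(h),\log|\Delta|)$. Call a subgroup of $L$ \emph{tame} if, for all $y\ge0$, it has at most $e^{O(y)}$ elements with $\nu\le y$. By part 3 of Lemma \ref{basic}, each of its cosets then has at most $e^{O(1+y)}$ such elements. The \emph{subset case} is case (I) with $S=A_d$ acting on $k$-subsets.

\begin{prop}\label{local}
Either $L$ is tame, or it has a quasisimple normal subgroup $N$ with tame centralizer, such that the elements with $\nu\le y$ induce at most $e^{O(\kappa y)}$ automorphisms of $S=N/Z(N)$. Here
\[ \kappa=\frac{d\log d}k\ \text{ in the subset case,}\qquad\kappa=1+\frac{\log|S|}{\log|\Delta|}\ \text{ otherwise.} \]
The group $N$ is $S$ in case (I), is $A_d$ in case (II), and is as in (F6) in case (III). Outside the subset case, $\log|L|=O(\log^2|\Delta|)$ and $\nu(h)\ge c$ for $h\ne1$.
\end{prop}

\begin{proof}
The count of automorphisms is trivial for $y\ge\log|\Delta|$, so in that count we may use $\ell$ in place of $\nu$.

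\emph{Case (I).} We may assume that $S$ is large. For subsets and partitions use Lemma \ref{sets}. In the other actions of $A_d$ or $S_d$ the point stabilizer is primitive on $d$ points. Lemma \ref{few} and the bound on class sizes then give $\ell(h)\ge cs(h)\log d$, which suffices.

Let $S$ have Lie type and let $1\ne g\in S$. The chance that $m$ random conjugates of $g$ all fix a given point is at most the chance that their product does. Each $\chi$ occurs at most $\chi(1)$ times in the permutation character, so
\[ \phi(g)^m\le\frac1{|\Delta|}\sum_\chi\chi(1)^2\left|\frac{\chi(g)}{\chi(1)}\right|^m. \]
By (F3) the sum is bounded for some $m=O(\log|S|/\log|g^S|)$. Hence $\log|g^S|=O(\kappa\ell(g))$, and (F2) gives $Z_S(m')\le2$ for some integer $m'=O(\kappa)$. There are $q^{O(1)}$ cosets of $S$ in $L$. The count now follows from part 3 of Lemma \ref{basic} and (F4). The last sentence of the proposition follows from (F5) and the minimal degree bound quoted in Lemma \ref{few}.

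\emph{Case (II).} For $\alpha\in\Aut(T)$ we have $\phi(\alpha)=|T:C_T(\alpha)|^{1-d}$. Also $\alpha$ is determined by its commutators with two generators of $T$, whose classes have size at most $|T:C_T(\alpha)|^2$. So $L\cap\Aut(T)$ is tame by (F2). If $d=2$, the remaining elements have $\phi\le3/4$, because an automorphism inverts at most three quarters of a nonabelian group. Thus $L$ is tame.

Let $d\ge3$. Solving the equations for a fixed coset along the cycles of $\sigma$ gives
\begin{equation}\label{diag}
\phi(\alpha,\sigma)\le|T|^{1-|\sigma|},\qquad\phi(\alpha,\sigma)\le|T|^{-|\sigma|}\ \text{ if $\sigma$ fixes a coordinate.}
\end{equation}
The second bound is an equality when $\alpha=1$. Hence $\nu(\alpha,\sigma)\ge cs(\sigma)\log|T|$. By Lemma \ref{few}, $L$ is tame unless $d\ge7$ and its image contains $A_d$. In that event $A_d\le L$, since $\Out(T)$ is solvable, and the required count follows. The bound on $|L|$ is clear.

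\emph{Case (III).} Here $\ell(h)=\mathrm{rank}(h-1)\log p$ is subadditive, and the last sentence of the proposition is clear. Normal subgroups of $L$ act homogeneously. So a component $T$ of $L$ has no nonzero fixed vector, and the lengths of any generators of $T$ sum to at least $\log|\Delta|$. Writing bars for images modulo $Z(T)$, (F1) gives
\[ \ell(g)\ge c\log|\Delta|\cdot\log|\bar g^{\bar T}|/\log|\bar T|\qquad(g\in T). \]
Apply this and (F2) to commutators with two generators. We find that elements of length at most $y$ which normalize $T$ induce at most
\begin{equation}\label{auto}
\exp O(y\log|\bar T|/\log|\Delta|)
\end{equation}
automorphisms of it. By (F6), it remains to show that a normal subgroup $A$ of order $|\Delta|^{O(1)}$ is tame. We may assume that $y<\frac18\log|\Delta|$.

Let $U$ be a maximal abelian normal subgroup of $L$. Its nonidentity elements have length $\log|\Delta|$. By maximality, the Fitting subgroup $F$ of $C_L(U)$ has class at most two and center $U$. Let $\ell(h)\le y$. Then $h$ centralizes $F$, as otherwise a single or double commutator with $h$ would be a nonidentity element of $U$. Also $h$ normalizes each component $T$. Otherwise the elements $[[a,h],b]$ with $a,b\in T$ would show that all commutators in $T$ have length at most $4y$, whereas two commutators generate $T$.

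Two such elements $h$ acting alike on all components differ by an element of $C_L(U)$ centralizing its generalized Fitting subgroup. This element lies in $U$ and has length at most $2y$, so is trivial. Now multiply (\ref{auto}) over the components inside $A$; the others are centralized by $A$. Since $\sum\log|\bar T|\le\log|A|$, the product is $e^{O(y)}$.
\end{proof}

\section{Wreath products}\label{wreath}

Keep $H\le L\wr S_v$ as above. A maximal chain of $H$-invariant partitions of the coordinates defines a rooted tree, whose leaves are the coordinates. Let $E_x$ be the set of children of a vertex $x$, or the corresponding copy of $\Delta$ if $x$ is a leaf. The stabilizer $H_x$ of an internal vertex is primitive on $E_x$. At an internal level, write $d=|E_x|$ and let $b$ be the number of leaves under each child. Note that $b$ at least doubles from one level to the next one up.

Call an internal level \emph{special} if $d\ge7$ and $H_x$ induces at least $S=A_d$; then put $\kappa=\log d/(b\log|\Delta|)$. Call the leaf level special if $L$ is not tame, and take $S,\kappa$ from Proposition \ref{local}. Each vertex $x$ of a special level carries a copy $S_x$ of $S$, and $g\in H$ induces an isomorphism $S_x\to S_{gx}$.

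Say that a subgroup of $H_x$ \emph{covers} $S_x$ if it induces all inner automorphisms. A normal subgroup of such a group either covers $S_x$ or acts trivially on it. If several normal subgroups cover $S_x$, then so does their intersection, which contains their iterated commutator.

Let $B$ be the subgroup of $H$ fixing every vertex of a special level. If $B$ covers $S_x$, call two vertices \emph{linked} when $B$ has the same kernel on their simple groups. The classes of linked vertices have a common size $j$, the linking factor of \cite{BS}, \cite{DHM}. If $B$ does not cover $S_x$, put $j=\infty$. The \emph{weight} of the level is $\kappa/j$, and other levels have weight zero.

An element $g\in H$ induces bijections $g_x:E_x\to E_{gx}$. Call $x$ \emph{active} for $g$ if $g_x$ is not the identity map of $E_x$. For a leaf, put $\nu_x=\nu(g_x)$ if $gx=x$, and $\nu_x=\log|\Delta|$ otherwise. The sum $\nu(g)$ over the leaves is at most $2\ell(g)$. For an internal vertex, let $\nu_x$ be $b\log|\Delta|$ times the number of children moved. On every level, $\sum_x\nu_x\le\nu(g)$.

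A \emph{guess} assigns to each vertex $x$ a map $y_x$ induced on $E_x$ by some element of $H$, possibly a different element for each $x$. It \emph{fits} $g$ if $y_x=g_x$ at every active vertex.

\begin{lemma}\label{guess}
There is a random guess which fits each $g\in H$ with probability at least $\exp(-O(W_g\nu(g)))$. Here $W_g$ is one plus the total weight of the levels containing a vertex active for $g$.
\end{lemma}

\begin{proof}
Suppose that a finite set has at most $e^{O(1+ay)}$ members of cost at most $y$, for all $y$. List them by cost, and choose the $i$th with probability at least $1/(2i^2)$. Then a member of cost $y$ is chosen with probability at least $e^{-O(1+ay)}$. We call minus the logarithm of a success probability a \emph{loss}. Only active vertices cause losses.

Work down from the root. The vertex $gx$ is either $x$ or is given by the guess at its parent, which is then active. Decide between these by a fair coin. If the choices made at any stage are impossible, continue arbitrarily.

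At an internal level which is not special, Lemma \ref{few} lets us choose $g_x$ with loss $O(1)$ per moved child. The loss on the level is $O(\nu(g)/b)$, and these losses sum to $O(\nu(g))$. The same bound absorbs a bounded loss at each active internal vertex of any level. At a leaf, if $L$ is tame or the isomorphism $S_x\to S_{gx}$ is already known, we choose $g_x$ with loss $O(1+\nu_x)$. Active leaves have $\nu_x\ge c$, except in the subset case, where $\nu_x\ge c/\kappa$ and $j=1$. So these losses are also acceptable.

It remains to choose the isomorphisms on special levels. Suppose that $a$ is a vertex, and that $Y$ is a normal subgroup of $H_x$ which fixes $a$ and covers $S_x$, while its kernel on $E_a$ acts trivially on $S_x$. We claim that $gx$ and $g_a$ determine the isomorphism $S_x\to S_{gx}$. Indeed, if $z\in H_x$ is the identity on $E_a$, then $[z,Y]$ lies in that kernel. So $z$ commutes with the inner automorphisms of $S_x$ and acts trivially. Since $g_a$ is $y_a$ or the identity, one more coin then suffices at $x$.

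If $j=\infty$, take the lowest level whose pointwise stabilizer meets $H_x$ in a group $Y$ covering $S_x$. It lies above $x$. The kernels of $Y$ on the sets $E_a$ of that level have an intersection which does not cover $S_x$. So one of them acts trivially on $S_x$, and the claim applies.

If $j<\infty$, choose a uniform representative $a$ of each linked class. Guess its isomorphism directly, with loss $O(1+\kappa\nu_a)$, and then guess $g_a$. The claim, with $Y=B$, handles the rest of the class. The average of $\sum_a\kappa\nu_a$ over the choice of representatives is at most $\kappa\nu(g)/j$. Jensen's inequality completes the proof.
\end{proof}

From now on we consider a sequence of primitive groups with $\tau\to\infty$. Let $t$ be the largest integer with $Z_H(t)\ge2$. By part 4 of Lemma \ref{basic}, $t=2\tau+O(1)$. Fix $0<\ep<1$ and put $r=\lfloor(1-\ep)t/2\rfloor$, so that
\begin{equation}\label{slack}
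(2+\ep)r\le(1-\ep/2)t.
\end{equation}
Let $W$ be one plus the total weight of all levels.

\begin{prop}\label{light}
If $W=o(t)$, then $tv_H(r)\to1$.
\end{prop}

\begin{proof}
By Lemma \ref{guess} the random guess fits $g$ with probability at least $\phi(g)^w$, where $w=O(W)$. Since $Z_H(t)\ge2$, some guess satisfies $\sum\phi(g)^{t-w}\ge1$, summed over the $g\ne1$ which it fits.

This guess defines a map from the set of leaves to itself. Each cycle $C$ of that map, together with the maps $y_x$ along it, gives a permutation of $\Delta^C$. Let $h_1,h_2,\dots$ be the nonidentity permutations so obtained. They act on disjoint sets of coordinates, and every element fitted by the guess is a product of some of them. Also $\ell(h_i)\ge c/W$.

Apply Proposition \ref{riesz} with $K_i=1$ and $b_i=h_i$, adding any unused coordinates to one of the factors. By (\ref{slack}),
\[ (\eta\phi(h_i)^r)^{2+\ep}\ge\eta^3e^{c\ep t/W}\phi(h_i)^{t-w} \]
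for large $t$. Hence $Y\to\infty$.
\end{proof}

\section{Groups with a large factor}\label{large}

Say that $H$ has a \emph{large factor} if we can write $\Omega=\Sigma^u$ and $K^u\le H\le R\wr S_u$, where $K$ is normal in $R\le\Sym(\Sigma)$, and if there are a standard group $\Gamma\le\Sym(\Sigma)$ with $N\le K$ and a number $\lambda>0$ satisfying the following conditions.
\begin{enumerate}
\item[(a)] $t\lambda=O(\log D)$ and $\lambda=o(\log|\Sigma|)$.
\item[(b)] $\ell(h)\ge(1-o(1))\lambda s(h)$ uniformly on $\Gamma$.
\item[(c)] $K\cap\Gamma$ contains an $N$-class $X_0$ of bounded support $s_0>0$ and length $(1+o(1))\lambda s_0$. If $x,y\in X_0$ and $s(x^{-1}y)=2s_0$, then $\ell(x^{-1}y)\ge2\ell(x)-o(1/t)$.
\item[(d)] $Z_R(m)\le D^{O(1)}$ for integers $m$ with $\liminf m\lambda/\log D>1$.
\item[(e)] Elements $h\in R$ with $\ell(h)=O(\lambda)$ and $|h^N|\le D^{O(1)}$ lie in $\Gamma$ and have bounded support.
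\end{enumerate}
For $m$ as in (d), conditions (a), (b) and Lemma \ref{count} give $Z_\Gamma(m-1)\le2$. So when $N=A_d$, part 3 of Lemma \ref{basic} shows that (d) and (e) follow from (a), (b) and
\begin{enumerate}
\item[(f)] $R$ meets $\exp O(\log^2d)$ cosets of $\Gamma$, and its elements outside $\Gamma$ have length at least $\sqrt d$.
\end{enumerate}

\begin{prop}\label{leaf}
If the weight of the leaf level, divided by $t$, is bounded away from zero, then $H$ has a large factor.
\end{prop}

\begin{proof}
In case (I) take $\Sigma=\Delta$, $R=L$ and $K=S$. Since $\kappa\to\infty$, the action is one of those in (F5). In each of them $\kappa\asymp\log D/\lambda$, with $\lambda$ as in Lemma \ref{sets} or \ref{spaces}. This gives (a), and also $b=d^{o(1)}$ for partitions and $k=o(n)$ for subspaces. Those lemmas give (b) and (c), with double transpositions or long root elements as $X_0$. Condition (d) holds because $|L:S|\le D^{O(1)}$. Condition (e) follows from (b) for alternating groups. For classical groups it follows from (F7), since $S$ has trivial centralizer in $\Sym(\Delta)$.

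In cases (II) and (III), let $A$ be a linked class. Let $\Sigma=\Delta^A$, and let $R$ be the group induced by the stabilizer of $A$. The hypothesis says that $t\log|\Sigma|=O(\log|S|)$. In particular $S$ is not a composition factor of $L/N$.

Let $B_A$ be the subgroup of $B$ acting trivially on $S_x$ for all $x\notin A$. The kernels of $B$ on the groups $S_x$ have equal order, so none properly contains another. Hence $B_A$ covers $S_x$ for $x\in A$. Let $K$ be the smallest normal subgroup of $B_A$ whose quotient has no composition factor $S$. It is perfect and lies in $N^v$. Its projections outside $A$ are central, hence trivial. Its projections in $A$ equal $N$, and the kernel of $K\to S$ is central. Thus $K$ is quasisimple and normal in $R$, and $K^u\le H\le R\wr S_u$. We now write $N$ for $K$. There are three possibilities, and in each the hypothesis gives (a).

In case (II), renumbering coordinates identifies $\Sigma$ with the cosets of the diagonal in $E^d$, where $E=T^j$, with $N=A_d$ permuting coordinates. Then $R\le(\Aut(T)\wr S_j)\times S_d$ and $\log|E|=O(\log d/t)$. Take $\Gamma=S_d$ and $\lambda=\frac12\log|E|$. Formula (\ref{diag}), with $E$ in place of $T$, gives (b), and gives (c) for double transpositions. A nonidentity automorphism fixes at most half of $E$. So elements outside $\Gamma$ have $\phi\le|E|2^{-d/2}$, proving (f).

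In case (III) with $N=A_d$, we have $\Sigma=V^e$, where $V$ is the natural module and $e\log p=O(\log d/t)$. Also $R\le S_d\times GL(e,p)$. Take $\Gamma=S_d$ and $\lambda=\frac e2\log p$. The rank of $\sigma-1$ on $V$ is at least $|\sigma|-2$, and equals $|\sigma|$ if $\sigma$ has a fixed point. This gives (b) and (c). For a matrix $z$, let $s^*(z)$ be the codimension of its largest eigenspace over the algebraic closure. Triangularizing $g$ shows that
\begin{equation}\label{tensor}
\mathrm{rank}(g\otimes z-1)\ge s^*(z)\dim V\qquad(g\in GL(V)).
\end{equation}
Also, an eigenspace of $\sigma$ on $V$ with eigenvalue other than $1$ has dimension at most $d/2+2$. These two bounds prove (f).

In the classical case, twisting the natural module $V=\mathbb F_q^n$ by an automorphism gives $V$ or $V^*$ as an $\mathbb F_p$-module. So $\Sigma=V^{e_1}\oplus(V^*)^{e_2}$, where $e=e_1+e_2=O(n/t)$, and $e_2=0$ if there is a form. Let $\Gamma$ act diagonally and put $\lambda=e\log q$. Then $\ell=\lambda s$ on $\Gamma$, giving (b) and (c).

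The centralizer of $N$ in $GL(\Sigma)$ is $C=GL(e_1,q)\times GL(e_2,q)$, and $|R:R\cap NC|\le q^{O(1)}$. For $z\in C$ let $s^*(z)$ be the sum over its two components. At most $q^{O(e(i+1))}$ elements have $s^*(z)=i$. By (\ref{tensor}) and part 3 of Lemma \ref{basic},
\[ Z_{NC}(m)\le Z_N(m-1)\sum_{z\in C}q^{-ns^*(z)}\le q^{O(e)}, \]
proving (d). If $h$ is as in (e), then by (F7) $h=h_0z$ with $z\in C$ and $h_0\in\Gamma$ of bounded support. So $\ell(z)=O(\lambda)=o(n\log q)$, which forces $z=1$.
\end{proof}

\begin{prop}\label{inner}
If the weight of the leaf level is $o(t)$ but $W/t$ is bounded away from zero, then $H$ has a large factor.
\end{prop}

\begin{proof}
Suppose first that we are in the subset case with $|\Delta|\to\infty$. Each coordinate carries a $3$-cycle of bounded length, so $Z_H(t+1)<2$ gives $\log v=O(t)$. The internal weights then total at most $\log v/\log|\Delta|=o(t)$, a contradiction. So we may assume that $\log|L|=O(\log^2|\Delta|)$, and that nonzero lengths in $L$ are bounded away from zero.

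For a special internal level with $j<\infty$, put $\theta=jb\log|\Delta|$. Its weight is $\log d/\theta$. Since $b$ grows geometrically, the levels with $d<\max(t,\theta^{10})$ have total weight $O(\log t)$. So there is a lowest such special level with $d\ge\max(t,\theta^{10})$, and we work there. Let $u$ be the number of linked classes.

Every automorphism of $A_d$ comes from $S_d$. So the children of the vertices in a linked class $A$ fall into $d$ sets of size $j$, according to their stabilizers in $B$. Call these sets \emph{sites}; they are permuted by $H$. Let $\Theta_i$ be the product of the copies of $\Delta$ under site $i$, so that $\log|\Theta_i|=\theta$. The stabilizer of a site induces a group $M$ on $\Theta_i$, with $\log|M|=O(\theta^2)$. Let $\Sigma=\prod_{i=1}^d\Theta_i$. Let $R$ be the group induced on $\Sigma$ by the stabilizer of $A$, and let $K$ consist of the elements of $H$ acting only on $\Sigma$.

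We first find a copy of $A_d$ in $K$. As in the previous proof, $B_A$ induces at least $A_d$ on the sites of $A$ and fixes all other sites. Let $I$ be a set of at least $d/3$ sites of $A$. Consider the subgroup of $B_A$ fixing each site outside $I$. Its action on the sets $\Theta_i$ outside $I$ has composition factors of order at most $|M|<|\mathrm{Alt}(I)|$. So the kernel $K_I$ of that action induces at least $\mathrm{Alt}(I)$.

Choose such sets $I,I'$ sharing exactly one site, and elements of $K_I,K_{I'}$ which move that site. As in Bochert's classical argument, their commutator has order three, permutes three of the $\Theta_i$ cyclically, and is trivial elsewhere. Number these sites $1,2,3$. Conjugating by $K_{\{3,\dots,d\}}$ gives such an element on $1,2,i$ for every $i\ge3$, all with the same map $\Theta_1\to\Theta_2$. Use them to identify the $\Theta_i$. They then generate the group $N=A_d$ of even coordinate permutations, and $R\le M\wr S_d$.

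A $3$-cycle of $N$ has length $2\theta$, so $Z_H(t+1)<2$ gives $\log u=O(t\theta)$. The levels above ours have total weight at most $\log(uj)/(bd\log|\Delta|)=o(t)$. Those below have total weight $o(t)$ as well. The hypothesis therefore gives $t\theta=O(\log d)$.

Let $M_0=\{m\in M:(m,m^{-1},1,\dots,1)\in K\}$. Suppose that $h\in R$ has entries $m_1,\dots,m_d$. Conjugate the $3$-cycle $(1\,2\,3)$ by $h$, and cancel the permutation part using $N$. This gives an element of $K$ with entries $m_2m_1^{-1}$, $m_3m_2^{-1}$, $m_1m_3^{-1}$, and all others trivial. The same holds for any three indices. Consequently, if two entries of an element of $R$ are trivial, all its entries lie in $M_0$. This shows in turn that $M_0$ is a group, and that the entries of any $h\in R$ lie in a single right coset of $M_0$. Hence $\Gamma=M_0\wr S_d$ satisfies (f).

An element $(m,m^{-1},1,\dots,1)$ of $K$ is active only below our level, and has $\nu\le2\theta$. By Lemma \ref{guess} it is fitted with probability at least $e^{-o(t\theta)}$. One guess fits at most $2^{2jb}$ such elements, since each is determined by its set of active leaves. Thus $|M_0|\le e^{o(t\theta)}=d^{o(1)}$, and $\Gamma$ is standard.

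Finally let $\lambda$ be the minimum of $\theta/2$ and the lengths of the nonidentity elements of $M_0$. Then (a) and (b) hold. For (c), take double transpositions if $\lambda=\theta/2$, and otherwise the class of $(m,m^{-1},1,\dots,1)$ with $\ell(m)=\lambda$. Lengths add on disjoint sets of sites, so (c) holds.
\end{proof}

\begin{prop}\label{heavy}
If $H$ has a large factor, then $tv_H(r)\to1$.
\end{prop}

\begin{proof}
Since $Z_H(t+1)<2$, we have $uZ_{X_0}(t+1)<1$. With (a), (c) and Lemma \ref{count}, this shows that $u\le D^{O(1)}$, and that we may assume $t\lambda/\log D\to\gamma$ with $1\le\gamma<\infty$.

\emph{Suppose that $\gamma=1$.} We use the second moment method, as in \cite{F2}. Work in one copy of $K$, and let $a=Z_{X_0}(r)^{-1}\sum_{x\in X_0}x$. Then $\phi_r(a)=1$ and $\delta(a^*a)=D^{-\ep s_0+o(1)}$. Also $\phi_r(a^*a)$ is the average of $\phi(x^{-1}y)^r/\phi(x)^{2r}$ over $x,y\in X_0$. Pairs with $s(x^{-1}y)=2s_0$ contribute at most $1+o(1)$, by (c). Those with support $2s_0-i$, for $i\ge1$, contribute at most
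\[ D^{-i/2+o(1)}D^{(1-\ep)i/2+o(1)}=o(1), \]
by (b) and Lemma \ref{count}. By Chebyshev's inequality, the spectral projection of $(a+a^*)/2$ for $[1/2,\infty)$ has value $1-o(1)$ under $\phi_r$ and $o(1)$ under $\delta$. Apply part 2 of Lemma \ref{basic}.

\emph{Suppose that $\gamma>1$.} By monotonicity we may decrease $\ep$ so that $(1-\ep)\gamma>1$. Then $Z_R(2r)\le D^{O(1)}$ by (d). Call $h\in R$ \emph{short} if $\ell(h)\le C\lambda$, where $C$ is a large constant. The sum of $\phi^t$ over the other elements of $R$ is at most $Z_R(2r)e^{-\ep tC\lambda}=o(1/u)$. Moreover
\[ |R||\Sigma|^{-t}\le Z_R(2r)|\Sigma|^{-\ep t}, \]
which by (a) is smaller than any fixed power of $D^{-1}$.

Decompose an element of $R\wr S_u$ according to the cycles of its image in $S_u$. Call a piece \emph{bad} if its cycle has size at least two, or if it is an entry which is not short. The sum of $\phi^t$ over all possible pieces of size $i\ge2$ is at most $u^i(|R||\Sigma|^{-t})^{i-1}Z_R(t)$. So the sum over all bad pieces is $o(1)$, and so is the sum over all nonempty disjoint families of them.

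The elements of $H$ containing a given family of pieces, if there are any, form a coset of the subgroup acting trivially on those coordinates. Apply part 3 of Lemma \ref{basic} on the remaining coordinates. It follows that elements with a bad piece contribute $o(Z_H(t))$ to $Z_H(t)$. Hence the nonidentity elements of $H\cap R^u$ with short entries contribute at least $1/2$.

A short $h$ has $|h^N|\le Z_R(2r)\phi(h)^{-2r}\le D^{O(1)}$. By (e) and Lemma \ref{count}, the nonidentity short elements form $Q=D^{o(1)}$ classes under $N$, all of bounded support. Choose one such class $X_i=h_i^N$ uniformly at random for each coordinate. Note that $X_i\subseteq h_iK$. By averaging, some choice satisfies
\begin{equation}\label{code}
\sum_I\prod_{i\in I}Q|X_i|\phi(h_i)^t\ge\frac12,
\end{equation}
where the sum is over nonempty $I$ with $\prod_{i\in I}h_i\in H$.

It remains to construct the $b_i$. Let $a=|X_i|^{-1/2}\sum_{x\in X_i}x$ and $P=D^{\ep/20}$. Let $a'=af(a^*a)$, where $f(y)=\min(1,P/\sqrt y)$. Then $\|a'\|\le P$, and $a'$ is supported on $h_iK$ because $a^*a\in\mathbb CK$. By part 2 of Lemma \ref{count}, for every fixed $m$,
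\[ \delta((a-a')^*(a-a'))\le P^{2-2m}\delta((a^*a)^m)\le P^{2-2m}D^{o(1)}. \]
By Cauchy-Schwarz and the bound on $Z_R(2r)$, both $\phi_r(a-a')$ and $\delta(a')$ are smaller in modulus than any fixed power of $D^{-1}$. On the other hand $\phi_r(a)\ge D^{-O(1)}$.

Put $b_i=(a'-\delta(a'))/(2P)$. This is still supported on $h_iK$, since $\delta(a')=0$ unless $h_i\in K$. It has norm at most one, $\delta(b_i)=0$, and $|\phi_r(b_i)|\ge|X_i|^{1/2}\phi(h_i)^r/(3P)$. By (b), $t\ell(h_i)\ge\log D$ eventually. So (\ref{slack}) gives
\[ (\eta|\phi_r(b_i)|)^{2+\ep}\ge D^{\ep/4}|X_i|\phi(h_i)^t. \]
By (\ref{code}), Proposition \ref{riesz} applies with $Y\ge D^{\ep/4}/(2Q)\to\infty$.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem \ref{main}]
Take any sequence of primitive groups with $\tau\to\infty$. Every subsequence has a further subsequence to which Proposition \ref{light}, \ref{leaf} or \ref{inner} applies. With Proposition \ref{heavy}, this gives $tv_H(\lfloor(1-\ep)t/2\rfloor)\to1$ for every $\ep$. The lower bound follows, since $tv_G\ge tv_H$, $t=2\tau+O(1)$, and $tv$ is nonincreasing.

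For the upper bound, let $g\ne1$ have $\phi(g)=\beta$. Every point is moved by a conjugate of $g$, so $|g^G|\ge1/(1-\beta)$ and $\beta^{2\tau}\le1-\beta$. Hence $\beta^\tau\to0$. For $r\ge(1+\ep)\tau$ we get
\[ 4tv(r)^2\le Z_G(2r)-1\le\beta^{2\ep\tau}\to0.\qedhere \]
\end{proof}

A nonregular primitive group has trivial center, so $\beta^{2\tau}\le1/2$ always. The same estimate therefore shows that the mixing time is bounded when $\tau$ is.

\begin{proof}[Proof of Corollary \ref{base}]
The orbits of bases in $\Omega^r$ afford copies of the regular representation. So the chance of not obtaining a base is at least $tv(r)$. It is at most $Z_G(r)-1$ by the union bound, and both limits follow. For $S_n$ on points, $\tau\sim\frac12n\log n$, and a random base needs about $n\log n$ points. For $GL(n,2)$ on nonzero vectors, $\tau\sim n$, and about $n$ random vectors suffice. These values of $\tau$ are computed in the next section.
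\end{proof}

\section{Examples}\label{examples}

{\bf Example 1: Subsets and card shuffling}

Let $S_n$ act on $k$-subsets with $k<n/2$. Lemmas \ref{sets} and \ref{count} give
\[ \tau\sim\frac{\log n}{-\log(1-2k(n-k)/n^2)}, \]
uniformly in $k$. For $k=o(n)$ this is asymptotic to $n\log n/(2k)$, the lower of the two bounds in Example 3 of \cite{F1}. By Theorem 3.1 of \cite{F1}, it is also the cutoff time for the Robinson-Schensted-Knuth shape when one repeatedly cuts off $k$ cards and riffles them into the deck.

\medskip
{\bf Example 2: Subspaces}

For a classical group acting primitively on $k$-subspaces with $k=o(n)$, Lemmas \ref{count} and \ref{spaces} give $\tau\sim\log D/(2\lambda)$. The cutoff is at $n/k$ for linear groups, and at $n/(2k)$ for symplectic, unitary and orthogonal groups.

\medskip
{\bf Example 3: Cyclic codes}

Let $C$ be a binary cyclic code of length $n$ whose coordinate functions are distinct. Sign changes by words of $C$, together with cyclic shifts, generate an irreducible group on $\mathbb F_3^n$. The corresponding affine group $G$ is primitive and solvable. For $t\ge3$,
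\[ Z_G(t)=\sum_{w\in C}3^{-(t-1)\mathrm{wt}(w)}+o(1)\qquad(n\to\infty). \]
So the cutoff is located by solving an equation for the weight enumerator of $C$.

For the Hamming code the enumerator is
\[ \frac{(1+x)^n+n(1-x)(1-x^2)^{(n-1)/2}}{n+1}, \]
and the cutoff is at $\frac12\log_3n$. However a nonzero word has weight at least three and has at most $n$ shifts. So every individual nonidentity class contributes $o(1)$ to $Z_G(2r)$ once $r\ge(\frac16+\ep)\log_3n$. Thus even the mean of the best single eigenfunction misses the cutoff time by a factor of three.

\end{document}
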